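\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[Sharp Hardy--Littlewood-type theorems]
{Sharp Hardy--Littlewood-type theorems for Fourier transforms in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we find the best constant in the Hardy--Littlewood-type inequality of Dyachenko, Nursultanov, Tikhonov and Weisz for the Hardy--Ces\`aro average of the Fourier transform. We also find the best constant in the classical Hardy--Littlewood inequality, in Pitt's inequality with equal exponents and product weights, and in the corresponding inequalities on holomorphic Hardy spaces for $0<p\le2$. Finally, we determine all power weights for which the Hardy--Ces\`aro and Hardy--Bellman averages satisfy a Pitt-type inequality. The main tool is an identity that writes a Hardy space norm as an average of Dirichlet-type norms over half-planes.
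\end{abstract}

\maketitle

\section{Introduction}

\subsection{Best constants in Lebesgue spaces}
Let $\widehat f(t)=\int_{\R^d}f(x)e^{-i(t,x)}dx$ and $w(x)=|x_1|\cdots|x_d|$. The space $L_{r,\alpha}$ has the norm $\|f\|_{r,\alpha}=\|w^\alpha f\|_r$; all functions are complex-valued. The Hardy--Littlewood inequality
\begin{equation}\label{HL}
\Big(\int_{\R^d}w(t)^{p-2}|\widehat f(t)|^p\,dt\Big)^{1/p}\lesssim\|f\|_p,\qquad 1<p\le2,
\end{equation}
is a special case of Pitt's inequality (see, e.g., \cite{BH,DNTW}). The latter states that if $1<r\le q<\infty$ and
\begin{equation}\label{s}
\alpha=\frac1{r'}-s,\qquad \beta=s-\frac1q,
\end{equation}
then
\begin{equation}\label{pitt}
\|\widehat f\|_{q,\beta}\lesssim\|f\|_{r,\alpha}\qquad\text{for}\quad 0<s\le\min\Big(\frac1{r'},\frac1q\Big).
\end{equation}
In this range $\widehat f$ is defined on $L_{r,\alpha}$ by continuity.

Inequality \eqref{HL} fails for $p>2$. Dyachenko, Nursultanov, Tikhonov and Weisz \cite{DNTW} showed that averaging restores it. In one variable, the Hardy--Ces\`aro and Hardy--Bellman operators are
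\[
H_0g(t)=\int_0^1g(tv)\,dv,\qquad H_1g(t)=\int_1^\infty g(tv)\,\frac{dv}v .
\]
For $\varepsilon\in\{0,1\}^d$, let $H_\varepsilon$ act as $H_{\varepsilon_j}$ in the $j$-th variable. Write $|\varepsilon|=\sum\varepsilon_j$, $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$. With $Q_N=[-N/2,N/2]^d$ and $\mathfrak F_Nf=\widehat{f\chi_{Q_N}}$, put
\[
T_\varepsilon f=\lim_{N\to\infty}H_\varepsilon\mathfrak F_Nf .
\]
Theorems 1 and 2 of \cite{DNTW} together say that
\begin{equation}\label{main}
\|T_\varepsilon f\|_{q,\beta}\lesssim\|f\|_{r,\alpha}
\end{equation}
if $1<r\le q<\infty$, \eqref{s} holds and $0<s\le\max(1/r',1/q)$. The two cases singled out there are $r=q$, $\alpha=0$ and $r=q$, $\beta=0$. The proof uses interpolation of net spaces, and the constant is not specified.

Our first result gives the exact norm of $T_{\mathbf 0}$ in both of these cases, and for a range of other weights. Set $p^*=\max(p,p')$ and
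\[
c(s)=2\,\Gamma(s)\max\Big(\cos\frac{\pi s}2,\ \sin\frac{\pi s}2\Big),\qquad 0<s<1.
\]

\begin{thm}\label{t1}
Let $1<p<\infty$, $0<s<1$, $\alpha=1/p'-s$ and $\beta=s-1/p$. Suppose that $\alpha\beta\le0$, that is, $\min(s,1-s)\le1/p^*$. Then
\begin{equation}\label{e1}
\|T_{\mathbf 0}f\|_{p,\beta}\le\Big(\frac{c(s)}{1-s}\Big)^d\|f\|_{p,\alpha},
\end{equation}
and the constant is best possible. In particular, for all $1<p<\infty$ we have the sharp inequalities
\begin{align*}
\Big(\int_{\R^d}w^{p-2}|T_{\mathbf 0}f|^p\,dt\Big)^{1/p}
&\le\Big(2p\,\Gamma\Big(\frac1{p'}\Big)\cos\frac\pi{2p^*}\Big)^d\|f\|_p,\\
\|T_{\mathbf 0}f\|_p
&\le\Big(2p'\,\Gamma\Big(\frac1p\Big)\cos\frac\pi{2p^*}\Big)^d\Big(\int_{\R^d}w^{p-2}|f|^p\,dx\Big)^{1/p}.
\end{align*}
\end{thm}

The next theorem treats the Fourier transform itself, and every $T_\varepsilon$, in the whole range of \eqref{pitt} with $r=q$.

\begin{thm}\label{t2}
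Let $1<p<\infty$, $0<s\le1/p^*$, $\alpha=1/p'-s$ and $\beta=s-1/p$. Then
\begin{align}
\|\widehat f\|_{p,\beta}&\le\Big(2\,\Gamma(s)\cos\frac{\pi s}2\Big)^d\|f\|_{p,\alpha},\label{e2}\\
\|T_\varepsilon f\|_{p,\beta}&\le\frac{c(s)^d}{s^{|\varepsilon|}(1-s)^{d-|\varepsilon|}}\,\|f\|_{p,\alpha},\qquad\varepsilon\in\{0,1\}^d,\label{e3}
\end{align}
and the constants are best possible. In particular, the best constant in \eqref{HL} is
\[
\Big(2\,\Gamma\Big(\frac1{p'}\Big)\cos\frac\pi{2p'}\Big)^d .
\]
\end{thm}

\begin{rem}
(i) For $p=2$ and $d=1$, inequality \eqref{e2} is due to Herbst \cite{He}; see also Beckner \cite{Be1} and Yafaev \cite{Ya}. The sharp $L_p$ extensions in \cite{Be2} concern Stein--Weiss potentials, whose kernels are positive. Upper and lower bounds for the constants in Pitt's inequality for Hankel transforms are given in \cite{DGT}. When $s=1/p^*$ and $p^*$ is an even integer, Plancherel's theorem reduces \eqref{e2} to a multilinear inequality with a positive kernel. We have not found the best constants for general $p$ in the literature, even for $d=1$.

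(ii) We do not determine the best constant in \eqref{main} when $r<q$, when $\alpha\beta>0$, or when $\varepsilon\ne\mathbf 0$ and $s>1/p^*$. Some restriction of this kind is needed: Appendix A shows that \eqref{e1} and \eqref{e3} become false if all $0<s<1$ are allowed.
\end{rem}

\subsection{The full range of weights}
We also describe exactly when \eqref{main} holds with some constant. Let $\cD=C_c^\infty((\R\setminus\{0\})^d)$. This class is dense in every $L_{r,\alpha}$, and $T_\varepsilon f=H_\varepsilon\widehat f$ on it.

\begin{thm}\label{t3}
Let $1<r,q<\infty$, $\alpha,\beta\in\R$ and $\varepsilon\in\{0,1\}^d$. Inequality \eqref{main} holds on $\cD$ if and only if $r\le q$ and \eqref{s} holds with
\[
0<s<1\quad\text{if }\varepsilon\ne\mathbf 1,\qquad\qquad
0<s\le1+\min\Big(\frac1{r'},\frac1q\Big)\quad\text{if }\varepsilon=\mathbf 1.
\]
In this case, for every $f\in L_{r,\alpha}$, the functions $H_\varepsilon\mathfrak F_Nf$ converge in $L_{q,\beta}$ and the limit satisfies \eqref{main}. If $s<1$, they also converge at every $t$ with $w(t)\ne0$.
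\end{thm}

\begin{rem}
The range is strictly larger than that of \cite{DNTW} for all $r\le q$ and all $\varepsilon$. Sufficiency for $s<1$ uses only the size of the kernel of $T_\varepsilon$; for $d=1$ it also follows from Debernardi's result on kernels of power type \cite[Corollary 1.6]{De}. For $s\ge1$ the oscillation of the kernel is used.
\end{rem}

\subsection{Best constants in Hardy spaces}
Theorems 3 and 4 of \cite{DNTW} extend \eqref{HL}, and its version for $H_{\mathbf 0}\widehat f$, to the product Hardy spaces with $0<p\le1$. The quasi-norm of these spaces depends on the choice of a test function, so we look for best constants on their holomorphic counterparts.

Let $\R^d_+=(0,\infty)^d$. The space $H_p^+$ consists of the holomorphic functions on $\R^d+i\R^d_+$ for which $\sup_y\|f(\cdot+iy)\|_p$ is finite. This supremum equals the quasi-norm $\|f\|_p$ of the boundary values. For $0<p\le2$, the function $\widehat f$ is defined by requiring that $e^{-(y,t)}\widehat f(t)$ be the Fourier transform of $f(\cdot+iy)\in L_2$. It vanishes outside $\R^d_+$.

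\begin{thm}\label{t4}
Let $0<p\le2$ and $K_p=2^{1-1/p}\pi/\Gamma(1/p)$. For $f\in H_p^+$,
\begin{align}
\Big(\int_{\R^d_+}w^{p-2}|\widehat f|^p\,dt\Big)^{1/p}&\le K_p^d\,\|f\|_p,\label{e4}\\
\Big(\int_{\R^d_+}w^{p-2}|H_{\mathbf 0}\widehat f|^p\,dt\Big)^{1/p}&\le(pK_p)^d\,\|f\|_p.\label{e5}
\end{align}
Both constants are best possible.
\end{thm}

The value $K_1=\pi$ is the constant in Hardy's classical inequality, and $K_2=\sqrt{2\pi}$ is Plancherel's constant.

\subsection{Structure of the paper}
Section 2 describes the spaces of analytic functions that we need. It also states the two sharp inequalities on which our proofs rest, due to Brevig, Kulikov, Seip and Zlotnikov and to Kalaj. Section 3 contains the averaging identity and the resulting inequalities on the half-line. Theorems \ref{t1} and \ref{t2} are proved in Section 4, Theorem \ref{t3} in Section 5, and Theorem \ref{t4} in Section 6.

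\section{Dirichlet-type and Hardy spaces}

Let $\D$ be the unit disc, $\Pi=\{\re\zeta>0\}$, and $dA$ the area measure. For $u$ analytic in $\D$ and $p>0$, the distributional Laplacian $\Delta|u|^p=p^2|u|^{p-2}|u'|^2$ is locally integrable. For $a>0$, following \cite[(2.2)]{BKSZ}, put
\[
N_{a,p}(u)^p=|u(0)|^p+\frac1{4\pi}\int_\D\omega_a(|z|^2)\,\Delta|u|^p\,dA,\qquad
\omega_a(x)=\int_x^1(1-y)^{a-1}\frac{dy}y .
\]
Note that $\omega_{1/2}(x)=2\artanh\sqrt{1-x}$ and that $N_{a,p}(u)$ is non-increasing in $a$. If $u=\sum u_nz^n$ and $(a)_n=\Gamma(a+n)/\Gamma(a)$, then (see \cite[Lemma 2.2]{BKSZ})
\begin{equation}\label{hilb}
N_{a,2}(u)^2=\sum_{n=0}^\infty\frac{n!}{(a)_n}|u_n|^2 .
\end{equation}

The following result of Brevig, Kulikov, Seip and Zlotnikov \cite[Theorem 1.3]{BKSZ} extends theorems of Kulikov \cite{Ku} and Llinares \cite{Ll}.

\begin{thmA}
If $0<a<b<\infty$, $0<p<q<\infty$ and $a/p=b/q$, then $N_{b,q}(u)\le N_{a,p}(u)$ for every $u$ analytic in $\D$.
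\end{thmA}

We use it in the form
\begin{equation}\label{contr}
N_{1/2,p}\le N_{1/p,2}\quad(p\ge2),\qquad\qquad N_{1/p,2}\le N_{1/2,p}\quad(0<p\le2).
\end{equation}
The second result is a special case of a theorem of Kalaj \cite[Theorem 2.3]{Ka}, which extends inequalities of Pichorides and Verbitsky.

\begin{thmB}
Let $2\le p<\infty$, and let $g,h$ be analytic polynomials vanishing at $0$. Then, with the norms taken on the unit circle,
\begin{equation}\label{kal}
\|g+\overline h\|_p\le\sqrt2\,\cos\frac\pi{2p}\,\big\|(|g|^2+|h|^2)^{1/2}\big\|_p .
\end{equation}
\end{thmB}

The next two lemmas are standard. Write $\cL\phi(\zeta)=\int_0^\infty\phi(x)e^{-\zeta x}dx$, and let $\gamma_a$ be the probability measure $x^{a-1}e^{-x}dx/\Gamma(a)$ on $(0,\infty)$.

\begin{lem}\label{l1}
Let $a>0$ and $u(z)=(1-z)^{-a}\cL\phi\big(\frac1{1-z}\big)$. Then
\[
N_{a,2}(u)^2=\Gamma(a)\int_0^\infty|\phi(x)|^2x^{1-a}e^{-x}\,dx
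\]
whenever the right-hand side is finite.
\end{lem}

\begin{proof}
The Laguerre polynomials $L_n=L_n^{(a-1)}$ form an orthogonal basis of $L_2(\gamma_a)$ with $\|L_n\|^2=(a)_n/n!$. Their generating function is
$\sum L_n(x)z^n=(1-z)^{-a}e^{-xz/(1-z)}$. Hence $u_n=\int\Gamma(a)x^{1-a}\phi\,L_n\,d\gamma_a$. Now apply \eqref{hilb} and Parseval's identity.
\end{proof}

\begin{lem}\label{l2}
For $0<p<\infty$, the functions with $\widehat f\in C_c^\infty(\R^d_+)$ are dense in $H_p^+$. If $p\le2$ and $f_n\to f$ in $H_p^+$, then $\widehat{f_n}\to\widehat f$ in $L_2$ on bounded sets.
\end{lem}

\begin{proof}
Put $f_y=f(\cdot+iy)$. Then $f_y\to f$ in $L_p$ as $y\to0$, and $\|f_y\|_\infty\le C_y\|f\|_p$; see \cite[Ch.~III]{SW}. For $p\le2$ it follows that $\|f_y\|_2\le C_y\|f\|_p$, and Plancherel's theorem gives the second assertion.

Choose $\psi$ with $\widehat\psi\in C_c^\infty(\R^d_+)$ and $\psi(0)=1$. Then $f_y\,\psi(\eta\,\cdot)\to f_y$ in $L_p$ as $\eta\downarrow0$. By Cauchy's estimates all derivatives of $f_y$ are bounded, so this product is a Schwartz function. Its spectrum lies in $[\delta,\infty)^d$ for some $\delta>0$. Smooth truncations of its Fourier transform converge in the Schwartz class, which proves the first assertion.
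\end{proof}

\section{Sharp inequalities on the half-line}

Let $\cU$ be the class of functions $U$ that are analytic in $\Pi$, continuous on $\overline\Pi\setminus\{0\}$, and satisfy $|U(\zeta)|\le C\min(|\zeta|,|\zeta|^{-1})^\delta$ for some $C,\delta>0$. Put
\[
[U]_p^p=\frac12\int_\R|U(it)|^p\frac{dt}{|t|},\qquad
U_\lambda(z)=U\Big(\frac\lambda{1-z}\Big)\quad(z\in\D,\ \lambda>0).
\]
Thus $U_\lambda$ is the restriction of $U$ to $\{\re\zeta>\lambda/2\}$, transplanted to the disc. The following identity is the key to the paper.

\begin{lem}\label{l3}
For $0<p<\infty$ and $U\in\cU$,
\[
[U]_p^p=\int_0^\infty N_{1/2,p}(U_\lambda)^p\,\frac{d\lambda}\lambda .
\]
\end{lem}

\begin{proof}
For $y\in\R$ and $|\theta|\le\pi/2$ let $v(y,\theta)=|U(e^{y+i\theta})|^p$. Put
\[
M(\theta)=\int_\R v(y,\theta)\,dy,\qquad m(\theta)=\int_\R\Delta v(y,\theta)\,dy\ge0 .
\]
The function $M$ is continuous on $[-\pi/2,\pi/2]$. Test $\Delta v$ against $\psi(\theta)\eta(y/R)$, where $\psi\ge0$ is a test function and $\eta$ is a smooth cut-off, non-increasing in $|y|$, with $\eta(0)=1$. Letting $R\to\infty$ shows that $m$ is locally integrable on $(-\pi/2,\pi/2)$ and that $M''=m$ there. Therefore
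\begin{equation}\label{green}
[U]_p^p=\frac{M(\frac\pi2)+M(-\frac\pi2)}2=M(0)+\frac12\int_{-\pi/2}^{\pi/2}\Big(\frac\pi2-|\theta|\Big)m(\theta)\,d\theta .
\end{equation}

If $\zeta=e^{y+i\theta}=\lambda/(1-z)$ and $\tau=\lambda/|\zeta|$, then $1-|z|^2=\tau(2\cos\theta-\tau)$. The measure $\Delta|U|^p\,dA$ is conformally invariant, and $U_\lambda(0)=U(\lambda)$. So Tonelli's theorem gives
\[
\int_0^\infty N_{1/2,p}(U_\lambda)^p\,\frac{d\lambda}\lambda=M(0)+\frac1{2\pi}\int_{-\pi/2}^{\pi/2}J(\theta)\,m(\theta)\,d\theta,
\]
where
\[
J(\theta)=\int_0^{2\cos\theta}\artanh\sqrt{\tau(2\cos\theta-\tau)}\,\frac{d\tau}\tau .
\]
Expanding $\artanh$ in its power series, we obtain beta integrals:
\begin{align*}
J(\theta)&=\sum_{k=0}^\infty\frac{(2\cos\theta)^{2k+1}}{2k+1}\,B\Big(k+\frac12,k+\frac32\Big)
=\pi\sum_{k=0}^\infty\binom{2k}k\frac{\cos^{2k+1}\theta}{4^k(2k+1)}\\
&=\pi\arcsin(\cos\theta)=\pi\Big(\frac\pi2-|\theta|\Big).
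\end{align*}
Comparison with \eqref{green} finishes the proof.
\end{proof}

For $F\in C_c^\infty(0,\infty)$ define
\begin{align*}
P_aF(\zeta)&=\frac{\zeta^a}{\Gamma(a)}\int_0^\infty F(x)e^{-\zeta x}x^{a-1}\,dx,&&a>0,\\
S_aF(\zeta)&=\zeta^a\int_0^\infty F(x)\big(1-e^{-x/\zeta}\big)\,d\nu_a(x),&&0<a<1,
\end{align*}
where $d\nu_a=\frac a{\Gamma(1-a)}x^{-a-1}dx$ and $\zeta^a$ is the principal branch. In $\overline\Pi$, both functions are $O(|\zeta|^a)$. At infinity $P_aF$ decays rapidly and $S_aF=O(|\zeta|^{a-1})$. Hence both belong to $\cU$. Integration by parts shows that $d\rho_a=(1-e^{-x})\,d\nu_a$ is a probability measure.

\begin{lem}\label{l4}
For $F\in C_c^\infty(0,\infty)$ and $\lambda>0$,
\begin{align}
N_{a,2}\big((P_aF)_\lambda\big)^2&=\int_0^\infty|F(x/\lambda)|^2\,d\gamma_a(x),&&a>0,\label{locP}\\
N_{a,2}\big((S_aF)_\lambda\big)^2&\le\int_0^\infty|F(\lambda x)|^2\,d\rho_a(x),&&0<a<1.\label{locS}
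\end{align}
\end{lem}

\begin{proof}
We have $P_aF(\lambda\zeta)=P_a[F(\cdot/\lambda)](\zeta)$ and $S_aF(\lambda\zeta)=S_a[F(\lambda\,\cdot)](\zeta)$, so we may take $\lambda=1$. Then \eqref{locP} is Lemma \ref{l1} with $\phi=x^{a-1}F/\Gamma(a)$.

To prove \eqref{locS}, consider the entire function
\[
\Phi(\xi)=\int_0^\infty F(x)(1-e^{-x\xi})\,d\nu_a(x)=\sum_{n=1}^\infty b_n\xi^n,\qquad |b_n|\le\frac{C^n}{n!}.
\]
The function $\phi(y)=\sum b_ny^{n-1}/(n-1)!$ is $O(e^{\eta y})$ on $(0,\infty)$ for every $\eta>0$, and $\cL\phi(\zeta)=\Phi(1/\zeta)$ in $\Pi$. Thus $S_aF=\zeta^a\cL\phi$. The substitution $\mu=1/v-1$ gives
\[
\int_0^1(1-v)^{a-1}v^{-a-1}e^{-y/v}\,dv=\Gamma(a)y^{-a}e^{-y}.
\]
Hence, by Lemma \ref{l1},
\begin{equation}\label{mix}
N_{a,2}\big((S_aF)_1\big)^2=\int_0^1(1-v)^{a-1}v^{-a-1}I(v)\,dv,
\end{equation}
where $I(v)=\int_0^\infty|\phi(y)|^2ye^{-y/v}dy$. By Plancherel's theorem and the conformal invariance of the Dirichlet integral,
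\begin{align*}
I(v)&=\frac1\pi\int_{\re\zeta>1/(2v)}|(\cL\phi)'|^2\,dA
=\frac1\pi\int_{|\xi-v|<v}|\Phi'|^2\,dA\\
&=\sum_{n=1}^\infty n\Big|\frac{v^n\Phi^{(n)}(v)}{n!}\Big|^2
=\sum_{n=1}^\infty n\Big|\int_0^\infty F(x)\,e_n(xv)\,d\nu_a(x)\Big|^2,
\end{align*}
where $e_n(x)=x^ne^{-x}/n!$. These kernels are positive, and
\[
\int_0^\infty e_n(xv)\,d\nu_a(x)=av^a\frac{(1-a)_{n-1}}{n!}.
\]
Apply the Cauchy--Schwarz inequality to each term of the sum. It follows that \eqref{mix} is at most $\int|F|^2W\,d\nu_a$, where
\begin{align*}
W(x)&=a\int_0^1(1-v)^{a-1}\sum_{n=1}^\infty\frac{(1-a)_{n-1}}{(n-1)!}\,e_n(xv)\,\frac{dv}v\\
&=ax\int_0^1(1-v)^{a-1}e^{-xv}\,{}_1F_1(1-a;2;xv)\,dv .
\end{align*}
Kummer's transformation reads
\[
e^{-y}\,{}_1F_1(1-a;2;y)={}_1F_1(1+a;2;-y)=\sum_{k=0}^\infty\frac{(1+a)_k(-y)^k}{(k+1)!\,k!}.
\]
Since $a\int_0^1(1-v)^{a-1}v^kdv=k!/(1+a)_k$, we conclude that
\[
W(x)=x\sum_{k=0}^\infty\frac{(-x)^k}{(k+1)!}=1-e^{-x}.\qedhere
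\]
\end{proof}

\begin{thm}\label{t5}
Let $2\le p<\infty$, $0<a\le1/p$ and $F\in C_c^\infty(0,\infty)$. Then
\[
[P_aF]_p^p\le\int_0^\infty|F(x)|^p\frac{dx}x,\qquad [S_aF]_p^p\le\int_0^\infty|F(x)|^p\frac{dx}x .
\]
\end{thm}

\begin{proof}
Let $U=S_aF$. By \eqref{contr}, monotonicity in $a$, \eqref{locS} and Jensen's inequality,
\[
N_{1/2,p}(U_\lambda)^p\le N_{1/p,2}(U_\lambda)^p\le N_{a,2}(U_\lambda)^p\le\int_0^\infty|F(\lambda x)|^p\,d\rho_a(x).
\]
Integrate with respect to $d\lambda/\lambda$ and use Lemma \ref{l3}. For $P_aF$, use \eqref{locP} in the same way.
\end{proof}

The last lemma of this section joins the two half-lines without loss in the constant.

\begin{lem}\label{l5}
Let $2\le p<\infty$, $0\le\kappa\le\pi/(2p)$ and $U,V\in\cU$. Then
\[
\int_\R\big|e^{-i\kappa\sgn t}U(it)+e^{i\kappa\sgn t}V(-it)\big|^p\frac{dt}{|t|}\le(2\cos\kappa)^p\big([U]_p^p+[V]_p^p\big).
\]
\end{lem}

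\begin{proof}
We first transfer \eqref{kal} to the Hardy space $H^p(\Pi)$, with the norms taken on $i\R$. By Lemma \ref{l2} we may assume that $g=\cL\phi$ and $h=\cL\psi$ with $\phi,\psi\in C_c^\infty(0,\infty)$. By Poisson's formula,
\[
\sum_{k\in\mathbb Z}g\big(i(t+kR)\big)=\frac{2\pi}R\sum_{n\ge1}\phi\Big(\frac{2\pi n}R\Big)z^n,\qquad z=e^{-2\pi it/R}.
\]
This polynomial vanishes at $z=0$ and equals $g(it)+O(R^{-2})$ uniformly for $|t|\le R/2$. The same is true for $h$. It remains to apply Theorem B and let $R\to\infty$. Since $p\ge2$, we obtain
\begin{equation}\label{kal2}
\|g+\overline h\|_p^p\le\Big(2\cos\frac\pi{2p}\Big)^p\,\frac{\|g\|_p^p+\|h\|_p^p}2,\qquad g,h\in H^p(\Pi).
\end{equation}

By the definition of $\cU$, the functions $g(\zeta)=\zeta^{-1/p}U(\zeta)$ and $h(\zeta)=\zeta^{-1/p}\overline{V(\overline\zeta)}$ belong to $H^p(\Pi)$. For them, \eqref{kal2} is the assertion with $\kappa=\kappa_0:=\pi/(2p)$. For $\kappa=0$ the assertion follows from the convexity of $|\cdot|^p$. For $0<\kappa<\kappa_0$, write $e^{\pm i\kappa}=b_0+b_1e^{\pm i\kappa_0}$ with $b_0,b_1>0$. Minkowski's inequality then gives the constant $2b_0+2b_1\cos\kappa_0=2\cos\kappa$.
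\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We begin with an integral formula for $T_\varepsilon$. The Fourier transforms of $\chi_{(0,1)}(v)$ and $v^{-1}\chi_{(1,\infty)}(v)$ are
\[
k_0(u)=\frac{1-e^{-iu}}{iu},\qquad k_1(u)=\int_1^\infty e^{-iuv}\,\frac{dv}v .
\]
We have $|k_0(u)|\le\min(1,2/|u|)$ and
\begin{equation}\label{k1}
k_1(u)=\log\frac1{|u|}+O(1)\quad(|u|\le1),\qquad k_1(u)=\frac{e^{-iu}}{iu}+O(u^{-2})\quad(|u|\ge1).
\end{equation}
Let $1<r\le q<\infty$, and let \eqref{s} hold with $s>0$. By H\"older's inequality, $f\mapsto f\chi_{Q_N}$ is bounded from $L_{r,\alpha}$ to $L_m$ for $m>1$ close to $1$. The multiplication formula $\int\widehat g\,h=\int g\,\widehat h$ for $g,h\in L_m$ gives
\begin{equation}\label{ker}
H_\varepsilon\mathfrak F_Nf(t)=\int_{Q_N}f(x)\prod_{j=1}^dk_{\varepsilon_j}(t_jx_j)\,dx,\qquad w(t)\ne0 .
\end{equation}

For $d=1$ and any kernel $k$, put $F=|x|^{1-s}f$. Then
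\begin{equation}\label{conv}
|t|^s\int_\R k(tx)f(x)\,dx=\int_\R|tx|^sk(tx)F(x)\,\frac{dx}{|x|}.
\end{equation}
Up to an inversion, this is a convolution on the multiplicative group $\R\setminus\{0\}$. With respect to its Haar measure, $\|f\|_{r,\alpha}$ is the $L_r$ norm of $F$, and $\|g\|_{q,\beta}$ is the $L_q$ norm of $|t|^sg$. By Young's inequality, the kernel $k(tx)$ defines a bounded operator from $L_{r,\alpha}$ to $L_{q,\beta}$ whenever
\begin{equation}\label{young}
|u|^sk(u)\in L_1(du/|u|)\cap L_\infty .
\end{equation}
By H\"older's inequality, the integral then converges absolutely for all $t\ne0$. The same argument applies to product kernels on $(\R\setminus\{0\})^d$.

For $0<s<1$, both $k_0$ and $k_1$ satisfy \eqref{young}. So the limit of \eqref{ker} exists whenever $w(t)\ne0$, and it defines a bounded operator $T_\varepsilon\colon L_{r,\alpha}\to L_{q,\beta}$.

\begin{proof}[Proof of the inequalities]
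It suffices to consider $f\in\cD$. By Fubini's theorem we may treat one variable at a time, so let $d=1$. All kernels are symmetric in $t$ and $x$. Hence duality replaces $(p,\alpha,\beta)$ by $(p',-\beta,-\alpha)$ and changes neither $s$ nor the norm. We may therefore assume that $p\ge2$.

Put $F_\pm(x)=x^{1-s}f(\pm x)$ for $x>0$, so that
\[
\int_0^\infty\big(|F_+|^p+|F_-|^p\big)\frac{dx}x=\|f\|_{p,\alpha}^p .
\]

Let first $s\le1/p$, and set $\kappa=\pi s/2$. Then
\[
|t|^s\widehat f(t)=\Gamma(s)\Big(e^{-i\kappa\sgn t}P_sF_+(it)+e^{i\kappa\sgn t}P_sF_-(-it)\Big).
\]
Lemma \ref{l5} and Theorem \ref{t5} give \eqref{e2}. Since $\|g(v\,\cdot)\|_{p,\beta}=v^{-s}\|g\|_{p,\beta}$, Minkowski's inequality shows that $H_0$ and $H_1$ have norms at most $1/(1-s)$ and $1/s$ on $L_{p,\beta}$. This proves \eqref{e3}, and also \eqref{e1} for these $s$.

Now let $a:=1-s\le1/p$, and set $\kappa=\pi a/2$. By \eqref{ker},
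\[
it\,T_0f(t)=\int_0^\infty\Big(F_+(x)(1-e^{-itx})-F_-(x)(1-e^{itx})\Big)x^{-a-1}\,dx .
\]
The substitution $t=-1/\tau$ preserves the measure $dt/|t|$ and gives $it=1/(i\tau)$. Thus
\[
|t|^s|T_0f(t)|=\frac{\Gamma(s)}{1-s}\Big|e^{-i\kappa\sgn\tau}S_aF_+(i\tau)-e^{i\kappa\sgn\tau}S_aF_-(-i\tau)\Big|.
\]
Since $\cos\kappa=\sin(\pi s/2)$, Lemma \ref{l5} and Theorem \ref{t5} give \eqref{e1}.
\end{proof}

\begin{proof}[Proof of sharpness]
Testing on tensor products reduces the problem to $d=1$. Let $0<s<1$ and $\varepsilon\in\{0,1\}$. We have $(uk_0)'=e^{-iu}$ and $uk_1'=-e^{-iu}$, and $\int_0^\infty e^{\mp iu}u^{s-1}du=\Gamma(s)e^{\mp i\pi s/2}$. Integration by parts therefore yields
\[
m_\pm:=\int_0^\infty k_\varepsilon(\pm u)u^{s-1}\,du=\frac{\Gamma(s)\,e^{\mp i\pi s/2}}{s^\varepsilon(1-s)^{1-\varepsilon}} .
\]
In \eqref{conv}, let $F$ equal a constant $b_\pm$ on $\{1/R<\pm x<R\}$ and vanish elsewhere. Compare the result with the function that equals $m_+b_\pm+m_-b_\mp$ on $\{1/R<\pm t<R\}$ and vanishes elsewhere. As $R\to\infty$, the difference is $o((\log R)^{1/p})$ in $L_p(dt/|t|)$. This is clear for kernels with compact support in $\R\setminus\{0\}$, and it follows in general by approximation in $L_1(du/|u|)$. Consequently,
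\begin{equation}\label{low}
\|T_\varepsilon\|_{L_{p,\alpha}\to L_{p,\beta}}^p\ge\frac{|m_+b_++m_-b_-|^p+|m_+b_-+m_-b_+|^p}{|b_+|^p+|b_-|^p}.
\end{equation}
The choices $(b_+,b_-)=(1,\pm1)$ show that \eqref{e1} and \eqref{e3} are sharp. A smaller constant in \eqref{e2} would give a smaller constant in \eqref{e3}, so \eqref{e2} is sharp too.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}[Sufficiency]
Boundedness and pointwise convergence for $0<s<1$ were shown at the beginning of Section 4. Let $\varepsilon=\mathbf 1$, $s\ge1$ and $f\in\cD$. Since $r\le q$, Minkowski's integral inequality reduces \eqref{main} to the case $d=1$.

Suppose that $1<s\le1+\min(1/r',1/q)$, and write
\[
k_1(u)=\frac{e^{-iu}}{iu}+k(u).
\]
By \eqref{k1}, $|k(u)|\lesssim\min(|u|^{-1},|u|^{-2})$. As $1<s<2$, the kernel $k$ satisfies \eqref{young}. The first term contributes $\widehat g(t)/(it)$, where $g(x)=f(x)/x$. By \eqref{pitt} with $s-1$ in place of $s$,
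\[
\|\widehat g\|_{q,\beta-1}\lesssim\|g\|_{r,\alpha+1}=\|f\|_{r,\alpha}.
\]
This proves \eqref{main} for $s>1$. The case $s=1$ follows from the cases $s=1\pm\eta$, with $\eta$ small and the same $r,q$, by interpolation with change of measures \cite{SW2}.

In all cases, let $f\in L_{r,\alpha}$ have compact support. Approximate it by functions from $\cD$ supported in a fixed cube. The approximants converge in $L_m$, so the integrals \eqref{ker} converge pointwise, and Fatou's lemma gives \eqref{main} for $f$. For a general $f\in L_{r,\alpha}$, apply this to $f\chi_{Q_N}$ and to $f\chi_{Q_N\setminus Q_M}$. It follows that $H_\varepsilon\mathfrak F_Nf$ converges in $L_{q,\beta}$ and that the limit satisfies \eqref{main}.
\end{proof}

\begin{proof}[Necessity]
Testing on tensor products shows that the one-dimensional inequality holds for each $T_{\varepsilon_j}$. So let $d=1$, and fix $0\le\phi\in C_c^\infty(1,2)$ with $\int\phi=1$. Define $s=1/r'-\alpha$.

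The dilates $\phi_\lambda(x)=\lambda^{1-s}\phi(\lambda x)$ have equal norms in $L_{r,\alpha}$, and $T_\varepsilon\phi_\lambda(t)=\lambda^{-s}T_\varepsilon\phi(t/\lambda)$. This forces $\beta=s-1/q$. Next we use H\"ormander's argument \cite{Ho}. Applying \eqref{main} to $\sum_{j=1}^n\phi_{\lambda^j}$ and letting $\lambda\to\infty$ gives $n^{1/q}\lesssim n^{1/r}$. Hence $r\le q$.

As $t\to0$, we have $T_0\phi(t)\to1$ and $|T_1\phi(t)|\to\infty$. Hence $s>0$. As $t\to\infty$, we have $it\,T_0\phi(t)\to\int\phi(x)\,dx/x\ne0$. Hence $s<1$ if $\varepsilon=0$.

Finally, let $\varepsilon=1$ and $f=\phi(\cdot-R)$ with $R$ large. Then $\|f\|_{r,\alpha}\asymp R^\alpha$. For $1/4\le t\le1/2$, \eqref{k1} gives
\[
T_1f(t)=\frac{e^{-itR}\,\widehat\phi(t)}{itR}+O(R^{-2}),\qquad|\widehat\phi(t)|\ge\cos1 .
\]
Thus $\alpha\ge-1$, that is, $s\le1+1/r'$. By duality, \eqref{main} also holds with $(r,q,\alpha,\beta)$ replaced by $(q',r',-\beta,-\alpha)$. So $-\beta\ge-1$, that is, $s\le1+1/q$.
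\end{proof}

\section{Proof of Theorem \ref{t4}}

By Lemma \ref{l2} and Fatou's lemma, we may assume that $\widehat f\in C_c^\infty(\R^d_+)$. By Fubini's theorem we may then assume that $d=1$. Let $a=1/p$, $F(x)=x^{1-a}\widehat f(x)$ and $U=P_aF$. The inversion formula gives $U(it)=2\pi(it)^af(-t)/\Gamma(a)$, so that $[U]_p=K_p\|f\|_p$. By \eqref{locP}, the second inequality in \eqref{contr} and Lemma \ref{l3},
\begin{equation}\label{rev}
\int_0^\infty\Big(\int_0^\infty|F(x/\lambda)|^2\,d\gamma_a(x)\Big)^{p/2}\frac{d\lambda}\lambda\le K_p^p\|f\|_p^p .
\end{equation}
Since $p\le2$, Jensen's inequality shows that the left-hand side is at least
\[
\int_0^\infty|F(x)|^p\frac{dx}x=\int_0^\infty x^{p-2}|\widehat f(x)|^p\,dx .
\]
This proves \eqref{e4}.

To prove \eqref{e5}, put
\[
G(x)=\int_0^1F(xv)\,av^{a-1}\,dv=a\,x^{1-a}H_0\widehat f(x).
\]
The image of the probability measure $av^{a-1}dv\,d\gamma_{a+1}(x)$ under the map $(v,x)\mapsto xv$ has the density
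\[
\int_y^\infty a\Big(\frac yx\Big)^{a-1}\frac{x^ae^{-x}}{\Gamma(a+1)}\,\frac{dx}x=\frac{y^{a-1}e^{-y}}{\Gamma(a)} .
\]
Hence, by the Cauchy--Schwarz inequality,
\[
\int_0^\infty|G(x/\lambda)|^2\,d\gamma_{a+1}(x)\le\int_0^\infty|F(x/\lambda)|^2\,d\gamma_a(x).
\]
By Jensen's inequality again, the left-hand side of \eqref{rev} is at least
\[
\int_0^\infty|G(x)|^p\frac{dx}x=p^{-p}\int_0^\infty x^{p-2}|H_0\widehat f(x)|^p\,dx .
\]
This proves \eqref{e5}.

For sharpness, take $f(z)=(1-iz)^{-b}$ with $b>1/p$. Then $\widehat f(t)=2\pi t^{b-1}e^{-t}/\Gamma(b)$ and $H_0\widehat f(t)\ge\widehat f(t)/b$ for $t>0$. As $b\downarrow1/p$,
\[
\|f\|_p^p\sim\frac2{bp-1},\qquad
\int_0^\infty t^{p-2}|\widehat f(t)|^p\,dt\sim\Big(\frac{2\pi}{\Gamma(1/p)}\Big)^p\frac1{bp-1}.
\]
So neither constant can be lowered. For $d>1$, take tensor products. \qed

\section*{Appendix A. Limits of the formulas for the best constants}

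In both examples $d=1$, $\alpha=1/p'-s$ and $\beta=s-1/p$.

\begin{exa}
Inequality \eqref{e1} is false for $s=1/2$ and every $p\ne2$.
\end{exa}

By duality we may take $p<2$. With $(b_+,b_-)=(1,0)$, estimate \eqref{low} shows that the norm of $T_0$ is at least $2^{1/p}\cdot2\sqrt\pi$. The constant in \eqref{e1} is $2^{1/2}\cdot2\sqrt\pi$.

\begin{exa}
Inequality \eqref{e3} is false for $\varepsilon=1$, $\alpha=0$ and all large $p$.
\end{exa}

Here $s=1/p'$, and $c(s)/s\to2$ as $p\to\infty$. Let $R=e^p$ and $f(x)=x^{-1/p}e^{ix}\chi_{(1,R)}(x)$. Then $\|f\|_p=p^{1/p}\le2$. For $1\le t\le1+1/R$, \eqref{k1} gives
\[
\re\big(it\,T_1f(t)\big)=\int_1^Rx^{-1-1/p}\cos\big((t-1)x\big)\,dx+O(1)\ge p\,(1-e^{-1})\cos1-C
\]
with an absolute constant $C$. Since $R^{-1/p}=e^{-1}$, we obtain $\|T_1f\|_{p,\beta}\gtrsim p$.

\end{document}
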